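# Phase space embedding with unknown forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what a delay vector reveals about a stochastically driven system when neither the driving sequence nor its timing is observed. Two storage recursions, one running forward and one backward in time, assign an index to every state and every input. For almost every system, a negative index implies that the quantity is almost surely determined by the measurements. A positive index implies that it is not, and gives the exact dimension of the remaining uncertainty. At index zero both outcomes occur. The results cover scalar measurements, intermittent kicks and fractal noise. They yield the sharp number of delays in the presence of dynamical noise, the dimension of the reconstructed set, and a formula for the fraction of kicks that cannot be recovered.

## I. INTRODUCTION

The use of delay coordinates rests on theorems about deterministic systems [1,2]. Many signals, however, are repeatedly excited by events that nobody records. The electrocardiogram (ECG) is a familiar case, since the onset and strength of each beat fluctuate. The embedding theorem of Stark, Broomhead, Davies and Huke [3] allows stochastic forcing, but the reconstruction it provides depends on the forcing sequence, which therefore has to be known.

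Richter and Schreiber [4] proposed that for signals like the ECG this sequence can be inferred from the recording itself. They supported the idea with a damped oscillator that has time to relax between random kicks, and whose delay vectors lie close to a surface. They gave no general criterion or proof.

Later work bears on the question from several sides. Muldoon *et al.* [5] proved an embedding theorem with dynamical noise that requires multivariate signals. Joint identification of states and forces has also been studied through ordinal patterns [6]. For deterministic systems with an ergodic measure, Barański, Gutman and Śpiewak [7,8] showed that the Hausdorff dimension of the measure is the threshold number of delays for almost sure reconstruction, and they studied the dimension of conditional measures below this threshold. A recent account is given in [9]. In control theory there are criteria for observability of a given nonlinear system with unknown inputs [10], and for invertibility of linear systems with sparse inputs [11].

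In this paper we decide, input by input and up to a borderline case, when the proposal of Ref. [4] is correct for a typical nonlinear system. One measurement channel is allowed, no relaxation is assumed, and the kicks may arrive in any unknown pattern. To our knowledge this is the first such criterion. As in [7,8], the conclusions hold almost surely. We do not claim a smooth embedding of the whole phase space.

### A. Delay reconstruction as a storage problem

The results have a simple interpretation. Regard the states compatible with past measurements as a set whose dimension changes in time. An input with $q$ free parameters raises this dimension by $q$, and a measurement with $p$ channels lowers it by $p$. It can never exceed the dimension $m$ of phase space. Phase space thus acts as a reservoir of capacity $m$. When a measurement more than empties the reservoir, the state is known. When the reservoir overflows, information about the input is lost for good.

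Recursions of this kind are classical in queueing and storage theory [12], and combining a forward with a backward pass is familiar from smoothing [13]. For smooth systems with a known pattern of kicks, the counts resemble the generic rank formulas of linear systems theory [14]. What has to be proved is that they hold globally, for fractional dimensions, for unknown patterns, and although the same maps act at all times. Our proofs build on the covering argument of [2] and on the energy method for slicing measures [15], applied to deterministic delay maps in [8].

## II. EMBEDDING OF SIGNALS WITH UNKNOWN FORCING

Let the phase space $M\subset\mathbb R^N$ be either $\mathbb R^m$ itself or a compact smooth $m$-dimensional submanifold without boundary, $m\ge1$. Each time step has a *type* $\kappa$ from a countable set, for instance "beat" or "no beat". A step of type $\kappa$ takes an input in $\mathbb R^{N_\kappa}$, where $N_\kappa=0$ means free evolution. We consider

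$$
\xi_l=f_{\sigma_l}(\xi_{l-1},u_l),\qquad y_l=\varphi(\xi_l)\in\mathbb R^p .\tag{1}
$$

A *history* consists of the *pattern* of types $\sigma=(\sigma_2,\dots,\sigma_n)$ and the variables $\xi_1,u_2,\dots,u_n$. Only the delay vector $\mathbf y=(y_1,\dots,y_n)$ is observed.

We define typical systems in the spirit of prevalence [16]. Start from arbitrary locally Lipschitz maps $f^0_\kappa:M\times\mathbb R^{N_\kappa}\to M$ and $\varphi^0:M\to\mathbb R^p$. Let $\Pi$ be the nearest point projection onto $M$ from a thin closed tubular neighborhood, or the identity if $M=\mathbb R^m$. For each closed ball $B$ with rational center and radius, fix a smooth function $\psi_B$ that equals one on $B$ and vanishes outside the open ball $2B$ of twice the radius. With $z=(x,u)$, put

$$
\begin{aligned}
\varphi(x)&=\varphi^0(x)+\sum_B\epsilon_B\,\psi_B(x)\,(A_Bx+c_B),\\
f_\kappa(z)&=\Pi\Big(f^0_\kappa(z)+\sum_B\epsilon_{\kappa B}\,\psi_B(z)\,(A_{\kappa B}z+c_{\kappa B})\Big).
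\end{aligned}\tag{2}
$$

The entries of all matrices $A$ and vectors $c$, together denoted by $\theta$, are independent and uniform on $[-1,1]$. The weights $\epsilon>0$ decrease so fast that the sums converge uniformly with all derivatives and $\Pi$ can be applied. "Almost every system" means almost every $\theta$. The perturbation can be made arbitrarily small.

Throughout, $\dim$ denotes packing dimension, with $\dim\emptyset=-\infty$. Fix sets $X\subset M$ and $U_\kappa\subset\mathbb R^{N_\kappa}$ and nonnegative numbers with $\dim X\le m_1\le m$ and $\dim U_\kappa\le q(\kappa)$. A history is *admissible* if $\xi_1\in X$ and all $u_l\in U_{\sigma_l}$. One may always take $X=M$ and $m_1=m$.

Given a pattern, write $q_l=q(\sigma_l)$ and $a^+=\max(a,0)$, and define

$$
\begin{aligned}
P_1&=m_1, & P_l&=\min\{m,\ (P_{l-1}-p)^++q_l\},\\
R_n&=m, & R_{l-1}&=\min\{m,\ (R_l-p)^++q_l\}.
\end{aligned}\tag{3}
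$$

The indices of the state at time $k$ and of the input at time $j$ are

$$
\begin{aligned}
\Delta_k&=P_k+R_k-m-p,\\
\Gamma_j&=(P_{j-1}-p)^++q_j+(R_j-p)^+-m .
\end{aligned}\tag{4}
$$

They depend only on the pattern. By (3), both $\Delta_{j-1}$ and $\Delta_j$ are at most $\Gamma_j$.

An *explanation* of $\mathbf y$ is an admissible history that produces $\mathbf y$. We denote its pattern, states and inputs by $\tau$, $x_l$ and $v_l$.

**Theorem 1.** *Fix any history, admissible or not. For almost every system, statements (a) and (b) hold for all $\tau$, $k$ and $j$.*

*(a) Among the explanations with pattern $\tau$, the values $x_k\ne\xi_k$ form a set of dimension at most $\Delta_k(\tau)$.*

*(b) Among these explanations, the values $v_j$ with $(\tau_j,v_j)\neq(\sigma_j,u_j)$ form a set of dimension at most $\Gamma_j(\tau)$.*

*(c) If the maps $f_\kappa=f^0_\kappa$ are left unperturbed and $\xi_1,\dots,\xi_n$ are distinct, then for almost every $\varphi$ statement (a) holds with $P_k(\tau)-p$ in place of $\Delta_k(\tau)$.*

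*For a random history independent of $\theta$, the same conclusions hold almost surely for almost every $\theta$.*

The proof is given in Appendix A. A negative bound means that there is no wrong value. Note that the bounds involve the pattern of the explanation and not the true pattern. An observer may therefore fit the data with any pattern and evaluate (4) for that pattern. Every fitted state or input with a negative index is then correct.

This also removes the need to know $\sigma$. Let the history be random and admissible, and draw a second history with the same law, conditionally independent of the first given $\mathbf y$. Theorem 1 holds for the second history, and the first is one of its explanations. The two therefore agree wherever the first has a negative index. Hence *the conditional law of $\xi_k$ given $\mathbf y$ is the point mass at the true value, almost surely on the event $\Delta_k(\sigma)<0$*. The same argument applies to (b) and (c).

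For the converse, the inputs must really have the stated dimensions. The *local dimension* of a measure $\mu$ at $x$ is $\lim_{r\to0}\log\mu(B(x,r))/\log r$. Fix probability measures $\mu_0$ on $M$ and $\mu_\kappa$ on $\mathbb R^{N_\kappa}$ whose local dimensions equal $m_1$ and $q(\kappa)$ almost everywhere. Call a law of histories *regular* if its restriction to each pattern $\sigma$ is absolutely continuous with respect to

$$\mu^\sigma=\mu_0\otimes\mu_{\sigma_2}\otimes\dots\otimes\mu_{\sigma_n}.$$

This permits arbitrary statistics of the pattern and arbitrary joint densities of the inputs.

**Theorem 2.** *For almost every system, every $n$ and every regular law, the following hold almost surely. The indices are those of the true pattern, and the conditioning is on $\mathbf y$ alone.*

*(a) The conditional law of $\xi_k$ has local dimension $\Delta_k^+$ at the true value. It is a point mass if $\Delta_k<0$.*

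*(b) The conditional law of $(\sigma_j,u_j)$ has local dimension $\min(q_j,\Gamma_j^+)$ at the true value. It is a point mass if $\Gamma_j<0$.*

*(c) The law of the delay vector has local dimension $\sum_{l=1}^n\min(P_l,p)$ at $\mathbf y$.*

In (b), inputs of different types are regarded as a positive distance apart. The proof is given in Appendix B. Where the local dimension is positive, the true value has conditional probability zero, so no procedure can recover it exactly.

Uniqueness at index zero cannot be decided by dimensions. Take $M=\mathbb R$, $p=n=1$ and $\xi_1$ uniform on $[-1,1]$, so that $\Delta_1=0$. The state is determined for all $\varphi$ that are $C^1$-close to $x$. It is ambiguous with positive probability for all $\varphi$ that are $C^1$-close to $x^2$.

As a first illustration, let noise of dimension $q<\min(m,p)$ act at every step, and let $m_1=m$. Then $P_n=\max\{q,\ m-(n-1)(p-q)\}$ and $\Delta_n=P_n-p$. The present state is therefore determined by $n$ delays if

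$$
n>\frac{m-q}{p-q},\tag{5}
$$

and it is not determined if the reverse strict inequality holds. For $q=0$ and $p=1$ this is the known threshold $n>m$ [7,8]. For a scalar signal from a three-dimensional system driven by middle-third Cantor noise, $q=\log2/\log3$, seven delays suffice and six do not. If instead $q\ge p$ and $m>p$, then $\Delta_k=m-p$ for all $k$ and $n$, and no number of delays suffices.

## III. RECOVERING AND PROJECTING BEAT-DRIVEN SIGNALS

We now turn to signals of the kind considered in Ref. [4]. Put $S(a,b)=\sum_{l=a}^b(q_l-p)$, with empty sums equal to zero. Dropping the cap $m$ in (3) and iterating gives

$$
\begin{aligned}
P_k-p&\le\max\Big\{m+S(2,k),\ \max_{2\le a\le k}S(a,k)\Big\},\\
R_k-p&\le\max\Big\{m+S(k+1,n),\ \max_{k<b\le n}S(k+1,b)\Big\}.
\end{aligned}\tag{6}
$$

Suppose that a beat carries $q<m$ parameters, that the other steps carry none, and that beats are at least $L$ steps apart, where $pL>q$. An interval $[a,b]$ contains at most $1+(b-a)/L$ beats. Hence (6) yields

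$$
\Gamma_j\le\max_{2\le a\le j\le b\le n}\Big[q-m-\Big(p-\frac qL\Big)(b-a)+m\mathbf 1_{a=2}+m\mathbf 1_{b=n}\Big].
$$

This is negative whenever $\min(j-2,n-j)\ge2mL/(pL-q)$. Outside these two margins, all states, all beat positions and all beat parameters are determined by the signal. In particular, let each beat have an unknown amplitude and an unknown onset within its sampling interval, so that $q=2$. Then *three scalar samples per beat suffice for almost every system of any dimension $m\ge3$*. The system need not relax, and the record need not contain any undisturbed stretch of $m$ samples.

Part of this conclusion needs no perturbation of the dynamics. The $r$ steps before a beat contain at most $r/L$ beats, so (6) gives $P_{j-1}<p$ at every beat with $j-2>mL/(pL-q)$. Consider any stable linear system $\dot x=Ax$ in $\mathbb R^m$, kicked in a fixed direction and sampled with step $h$. The oscillator of Ref. [4] is the case $m=2$. If the initial state has a density and is independent of the kicks, the sampled states are almost surely distinct, because $e^{rhA}-I$ is invertible for $r\geq 1$. Let the kicks be at least $3h$ apart. By Theorem 1(c), after a transient the past values of almost every scalar observable determine the sampled state before each kick, however weak the damping.

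Without a minimal separation the situation changes. Let $p=1$ and $m_1=m\ge3$, and let each step independently be a beat with $q=2$ with probability $\rho\in(0,1)$. Then $D_l=(P_l-1)^+$ is a random walk on $\{0,\dots,m-1\}$. It steps up with probability $\rho$ and down otherwise, and stays put when a step would leave this range. Its limiting law is proportional to $\lambda^D$, where $\lambda=\rho/(1-\rho)$. The backward variable $D'_j=(R_j-1)^+$ has the same limiting law and is independent of $D_{j-1}$ and $\sigma_j$.

At a beat, $\Gamma_j=D_{j-1}+D'_j+2-m$. By Theorem 2(b), as $j$ and $n-j$ tend to infinity, the probability that the parameters of a beat retain an uncertainty of positive dimension tends to

$$
\frac{\sum_{s=m-1}^{2m-2}(2m-1-s)\,\lambda^s}{(1+\lambda+\dots+\lambda^{m-1})^2}.\tag{7}
$$

This is positive for every $\rho>0$. Having more measurements than unknowns on average is thus not sufficient, in contrast to compressed sensing with global linear measurements [17]. For large $m$, expression (7) behaves like $(1-\lambda)m\lambda^{m-1}$ if $\rho<1/2$. It tends to $1/2$ if $\rho=1/2$ and to one if $\rho>1/2$.

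Such a transition occurs for every stationary ergodic sequence $q_l$ with finite mean $\bar q$. Let first $j,n-j\to\infty$ and then $m\to\infty$. If $\bar q<p$, the ergodic theorem sends the first entries of the maxima in (6) to $-\infty$ in probability. The second entries are bounded by almost surely finite suprema whose laws do not depend on $m$, $j$ or $n$. Hence $\Gamma_j<0$ with probability tending to one. If $\bar q>p$, apply the same reasoning to the inequality $m-P_l\le(m-P_{l-1}+p-q_l)^+$ and its analog for $R_l$. Now $m-P_j$ and $m-R_j$ remain bounded in probability, so $\Gamma_j\ge\Delta_j>0$ with probability tending to one.

Noise reduction by local projections, as used in Ref. [4], requires the clean delay vectors to occupy a set of low dimension. By Theorem 2(c), the local codimension of their law in $\mathbb R^{np}$ is exactly $\sum_l(p-P_l)^+$. For example, take $p=1$, $m\ge2$, a fixed initial state, and one beat with $q=2$ followed by at least two samples. The dimension is then two, in agreement with the surface observed there. The theorem gives the corresponding number when the responses to successive beats overlap.

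In summary, the unobserved forcing of a typical system can be read off its output where the index (4) is negative. Where the index is positive, the dimension of the uncertainty is known exactly. These statements concern exact measurements and known maps $f_\kappa$ and $\varphi$. Except in Theorem 1(c), they require the sampled dynamics to be typical in the sense of (2). We have not addressed efficient algorithms, the amplification of measurement noise, or the values of $m$ and $q$ appropriate for real ECG data.

## APPENDIX A: PROOF OF THEOREM 1

A set has dimension at most $D$ if and only if, for each $\varepsilon>0$, it is covered by countably many compact sets each meeting $O(r^{-D-\varepsilon})$ closed dyadic cubes of side $r$. Dimension is subadditive under products and does not increase under locally Lipschitz maps [15,18]. We also use that, for every ball $K\subset\mathbb R^N$ of radius $\varrho$ and every point $w$,

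$$
\operatorname{vol}\{v\in K\cap\operatorname{dom}\Pi:\ |\Pi(v)-w|\le r\}\le Cr^m\varrho^{N-m}.\tag{A1}
$$

This holds because $\Pi$ is a coordinate projection in finitely many bi-Lipschitz charts. Write $z_l=(\xi_{l-1},u_l)$.

**Lemma 1.** *For a fixed history and almost every $\theta$, the states $\xi_l$ are distinct and the outputs $y_l$ are distinct.*

*Proof.* Suppose $\xi_1,\dots,\xi_{l-1}$ are distinct. Then some rational ball $B\ni z_l$ has $2B$ free of the earlier arguments of $f_{\sigma_l}$. Fix $B$ and all coefficients except $c=c_{\sigma_lB}$. On the event that $B$ has this property, $\xi_1,\dots,\xi_{l-1}$ equal the states computed with $c=0$. Moreover $\xi_l=\Pi(v+\epsilon c)$ with $v$ independent of $c$. By (A1), $\xi_l$ hits an earlier state with probability zero. A union over $B$ and induction on $l$ give the first claim.

Now fix the dynamics. If $\xi_l\ne\xi_i$, take a rational ball with $\xi_l\in B$ and $\xi_i\notin2B$. The vector $c_B$ gives $y_l-y_i$ a density. ∎

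Consequently every explanation satisfies $x_l\ne\xi_i$ for $l\ne i$, since $\varphi(x_l)=y_l\ne y_i$.

A *detour* on $[a,b]$ is a piece of trajectory with pattern $\tau$ and admissible inputs such that $x_l\ne\xi_l$ and $\varphi(x_l)=y_l$ for $a\le l\le b$. Each end is of one of two kinds.

- At a *free* left end, $x_a$ is a parameter. It lies in $X$ if $a=1$ and in $M$ otherwise. At a *tied* left end, the piece starts from $x_{a-1}=\xi_{a-1}$.
- At a *free* right end, the piece stops at time $b$. At a *tied* right end, one more step leads to $x_{b+1}=\xi_{b+1}$.

We also allow $b=a-1$ with both ends tied, provided $(\tau_a,v_a)\ne(\sigma_a,u_a)$.

The parameter vector $w$ consists of the inputs used and, for a free left end, of $x_a$. Put $m_a=m$ for $a>1$. Let $D$ be the sum of the $q(\tau_l)$ over the inputs used, plus $m_a$ for a free left end. Let $e=p(b-a+1)$, plus $m$ for a tied right end.

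**Lemma 2.** *For almost every $\theta$, the parameter vectors of detours with given $\tau$, $a$, $b$ and kinds of ends form a set of dimension at most $D-e$.*

*Proof.* By Lemma 1, each detour admits rational balls $B_l\ni\xi_l$, $a\le l\le b$, such that $2B_l$ contains none of $x_a,\dots,x_b$ and none of the other true states.

If the right end is tied, there is also a rational ball $B_*\ni z_{b+1}$ such that $2B_*$ contains no argument of $f_{\sigma_{b+1}}$ used by the detour, or by the true trajectory up to time $b$. Indeed, these arguments have a state component different from $\xi_b$. The only exception is the single step of a detour with $b=a-1$, where the type or the input differs.

There are countably many choices of balls. Fix one, and fix a compact piece $K$ of the parameter space meeting $O(r^{-D-\varepsilon})$ dyadic cubes. Let $Z(\theta)\subset K$ consist of the parameters that satisfy the ball conditions, the output equations and, for a tied right end, $x_{b+1}=\xi_{b+1}$. These conditions are jointly closed in $w$, $\theta$ and the true history. Thus the number $\mathcal N(r)$ of cubes meeting $Z$ is a Borel function of $\theta$ and the history.

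Condition on all coefficients except $c_l=c_{B_l}$ and $c_*=c_{\sigma_{b+1}B_*}$. Let a bar denote quantities computed with these vectors set to zero. If $w\in Z$, the ball conditions show, step by step, that the detour and $\xi_1,\dots,\xi_b$ agree with their barred versions. Therefore

$$
\bar\varphi(\bar x_l(w))=\bar\varphi(\bar\xi_l)+\epsilon_lc_l\quad(a\le l\le b),\qquad
\bar x_{b+1}(w)=\Pi(\bar v+\epsilon_*c_*).
$$

The last equation is present only for a tied right end, and $\bar v$ is a fixed vector. The left sides are Lipschitz on $K$ and do not depend on the $c_l$ or on $c_*$. On a cube of side $r$ they vary by at most $Cr$. By independence and (A1), the cube meets $Z$ with probability at most $Cr^e$. Hence

$$\mathbb E\,\mathcal N(r)\le Cr^{-(D-e+\varepsilon)}.$$

Markov's inequality and the Borel–Cantelli lemma give $\mathcal N(r)\le r^{-(D-e+2\varepsilon)}$ for all small dyadic $r$, almost surely. If $D-e+2\varepsilon<0$, this forces $Z=\emptyset$. Countable unions over the balls, the pieces $K$ and rational $\varepsilon$ finish the proof. ∎

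It remains to compare $D-e$ with the indices. All quantities now refer to $\tau$. Given $k$, let $\alpha$ be the last index in $[2,k]$ with $P_\alpha=m$, or $\alpha=1$ if there is none. Let $\beta$ be the first index in $[k,n]$ with $R_\beta=m$. The cap in (3) is inactive for $P$ on $(\alpha,k]$ and for $R$ on $[k,\beta)$. Therefore

$$
\begin{aligned}
m_\alpha+S(\alpha+1,k)&\le P_k, &\quad q_a+S(a+1,k)&\le P_k\quad(\alpha<a\le k),\\
m+S(k+1,\beta)&\le R_k, &\quad S(k+1,b)+q_{b+1}&\le R_k\quad(k\le b<\beta).
\end{aligned}\tag{A2}
$$

For (a), take an explanation with $x_k\ne\xi_k$. Let $[a,b]$ be the maximal interval around $k$ within $[\alpha,\beta]$ on which the states differ. This is a detour whose left end is free if $a=\alpha$ and tied otherwise, and likewise on the right. By (A2), the times up to and including $k$ contribute at most $P_k-p$ to $D-e$. The later times contribute at most $R_k-m$. Thus $D-e\le\Delta_k$. Since $x_k$ is a locally Lipschitz function of $w$, Lemma 2 proves (a).

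For (b), start with the step $j$, whose input contributes $q_j$. If $x_{j-1}=\xi_{j-1}$, tie the left end there, which contributes zero. Otherwise extend to the left as above with $k=j-1$, which contributes at most $P_{j-1}-p$. If $x_j=\xi_j$, tie the right end there, which contributes $-m$. Otherwise the measurement at time $j$ and the extension to the right with $k=j$ contribute at most $R_j-p-m$. In all cases $D-e\le\Gamma_j$.

For (c), repeat (a) with a free right end at $b=k$. Then $D-e\le P_k-p$. Only the second half of Lemma 1 and the coefficients of $\varphi$ are used.

Finally, all exceptional pairs of a history and a $\theta$ lie in one Borel set whose section at each history is null. Fubini's theorem gives the statement for random histories. ∎

## APPENDIX B: PROOF OF THEOREM 2

### 1. Reduction and upper bounds

We use the following standard facts about finite Borel measures on Euclidean space [15,18].

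- A measure carried by a set of dimension at most $D$ has upper local dimension at most $D$ almost everywhere. The points of upper local dimension at most $D$ form a set of dimension at most $D$.
- A measure with finite $t$-energy $\iint|x-x'|^{-t}d\mu\,d\mu$ vanishes on Borel sets of Hausdorff dimension less than $t$. A measure that vanishes on all such sets has lower local dimension at least $t$ almost everywhere.
- The ratio $\nu(B(x,r))/\mu(B(x,r))$ converges $\mu$-almost everywhere to the density of the absolutely continuous part of $\nu$ with respect to $\mu$ (the differentiation theorem).

If one law of histories is absolutely continuous with respect to another, so are the conditional laws given $\mathbf y$ and their images. By the differentiation theorem, the upper and lower local dimensions in Theorem 2 then agree for the two laws, almost surely under the first. A point mass under the second law remains one under the first.

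It therefore suffices to treat one mixture of all the $\mu^\sigma$ with positive weights. Moreover, local dimensions may be computed separately on each of countably many restrictions that cover this mixture.

Let $X$ and $U_\kappa$ be the sets where $\mu_0$ and $\mu_\kappa$ have the stated local dimensions. The point mass statements were derived after Theorem 1. Under $\mu^\sigma$, that theorem confines the conditional law of $\xi_k$ to a set of dimension at most $\Delta_k^+$. It confines the conditional law of $u_j$ to a subset of $U_{\sigma_j}$ of dimension at most $\Gamma_j^+$. This gives the upper bounds in (a) and (b).

For (c), cut $[1,n]$ into blocks starting at $1$ and at each $l\ge2$ with $P_l=m$. In a block starting at $\alpha$, let $\gamma$ be the last index with $P_\gamma\le p$, if there is one. Since $\min(P_l,p)=P_l-(P_l-p)^+$, telescoping (3) gives

$$
\sum_{l=\alpha}^{\gamma}\min(P_l,p)=m_\alpha+\sum_{l=\alpha+1}^{\gamma}q_l .
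$$

The right side bounds the dimension of the possible values of $(y_\alpha,\dots,y_\gamma)$, which are locally Lipschitz functions of $(\xi_\alpha,u_{\alpha+1},\dots,u_\gamma)$. Each remaining output of the block contributes at most $p=\min(P_l,p)$. Summing over blocks gives the upper bound in (c).

### 2. Localization

Fix $\sigma$. Write $s\prec q$ if $0\le s<q$ or $s=0$, and let a power with exponent zero equal one. By Egorov's theorem, $\mu^\sigma$ is covered, up to a null set, by countably many normalized restrictions $\nu=\nu_1\otimes\dots\otimes\nu_n$ with the following property. The factor $\nu_1$ has finite $s$-energy for all $s\prec m_1$, and $\nu_l$ has finite $s$-energy for all $s\prec q_l$. Fix such a $\nu$.

Choose rational balls $B_l$ for the states and $B'_l$ for the arguments $z_l$. Require the $2B_l$ to be disjoint, and likewise those $2B'_l$ that belong to the same type. Let $\nu_\theta$ be the restriction of $\nu$ to the histories with $\xi_l\in B_l$ and $z_l\in B_l'$ for all $l$. By Lemma 1, for almost every $\theta$ these countably many restrictions cover $\nu$. It suffices to prove the lower bounds for each of them.

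Condition on all coefficients except the pairs $(A,c)$ of the chosen balls. Let $F_l$ be $f_{\sigma_l}$ with the coefficients of the chosen balls other than $B_l'$ set to zero. Define $\Phi_l$ from $\varphi$ and $B_l$ in the same way. These random maps are *independent*, and they agree with $f_{\sigma_l}$ on $B'_l$ and with $\varphi$ on $B_l$. We may therefore use them to compute $\nu_\theta$ and its trajectories. For arguments in the respective balls,

$$
\begin{aligned}
\operatorname{Prob}\{|F_l(z)-F_l(z')|\le r\}&\le C\,(r/|z-z'|)^m,\\
\operatorname{Prob}\{|\Phi_l(x)-\Phi_l(x')|\le r\}&\le C\,(r/|x-x'|)^s\qquad(0\le s\le p).
\end{aligned}\tag{B1}
$$

The second bound holds for $s=p$ because $A(x-x')$ has density at most $C|x-x'|^{-p}$. It follows for smaller $s$ because probabilities are at most one. For the first bound, the pair $(Az+c,\ A(z'-z))$ has density at most $C|z-z'|^{-N}$. Its first entry is bounded, and its second lies in a ball of radius $C|z-z'|$. Fix the first entry, which fixes $F_l(z)$, and apply (A1) to the second.

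### 3. Two trajectories

Run two trajectories with the same maps $F_l$. They share fixed values of the first $i$ variables $\xi_1,u_2,\dots,u_i$, where $i=0$ or $P_i\le p$. All later variables are drawn independently from the $\nu_l$. Put

$$\delta_l=|\xi_l-\xi_l'|,\qquad\eta_l=|u_l-u_l'|,\qquad\zeta_l=|z_l-z_l'|\ge\max(\delta_{l-1},\eta_l).$$

Let $\chi_l$ indicate that both trajectories satisfy the ball conditions up to time $l$. Let $\mathcal F_l$ be generated by the variables and the maps $F$ up to time $l$. Integrating (B1) gives

$$
\mathbb E[\chi_l\delta_l^{-s}\mid\mathcal F_{l-1},u_l,u_l']\le C\chi_{l-1}\zeta_l^{-s}\qquad(0\le s<m).\tag{B2}
$$

For $l>i$, $s\ge0$ and $t\prec q_l$ we also have

$$
\mathbb E[\chi_{l-1}\zeta_l^{-s}\eta_l^{-t}\mid\mathcal F_{l-1}]\le C\chi_{l-1}\delta_{l-1}^{-s'}.\tag{B3}
$$

Here $s'$ is any number greater than $(s+t-q_l)^+$, and $s'=0$ is allowed if $s+t\prec q_l$. To see this, put $s_1=\min(s,s')$ and use $\zeta_l^{-s}\le\delta_{l-1}^{-s_1}\eta_l^{-(s-s_1)}$. The resulting power of $\eta_l$ is integrable because $s-s_1+t\prec q_l$. Finally, $\delta_{l-1}$ is bounded where $\chi_{l-1}=1$.

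**Lemma 3 (forward estimate).** *Put $e_l=p$ if $P_l>p$, and choose any $e_l\prec P_l$ otherwise. For $l>i$ and $s\prec P_l$,*

$$
\mathbb E\Big[\chi_l\,\delta_l^{-s}\prod_{i<h<l}\delta_h^{-e_h}\Big]<\infty .
$$

*Proof.* For $l=1$ this is the energy bound for $\nu_1$. For $l\ge2$, (B2) replaces $\delta_l^{-s}$ by $\zeta_l^{-s}$. If $P_{l-1}\le p$, then $s\prec q_l$ and (B3) removes this factor. We are done if $l-1=i$, and otherwise we use induction with exponent $e_{l-1}$. If $P_{l-1}>p$, then $s<P_{l-1}-p+q_l$, so (B3) applies with some $s'<P_{l-1}-p$. We then use induction with exponent $s'+p$. ∎

Fix $k\ge \max(i,1)$. Let $J$ be the first index after $k$ with $R_J\le p$, and put $T=\zeta_J^{-m}$. If there is no such index, put $J=n+1$ and $T=1$.

**Lemma 4 (backward estimate).** *For $k\le l<J$ and $s>m-R_l$,*

$$
\mathbb E\Big[\chi_{J-1}\,T\prod_{l<h<J}\delta_h^{-p}\ \Big|\ \mathcal F_l\Big]\le C\chi_l\,\delta_l^{-s}.
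$$

*Proof.* For $l=J-1$ this is trivial if $J=n+1$. Otherwise it is (B3), since $m-R_{J-1}=(m-q_J)^+$. Suppose it holds at some $l>k$. Then $R_l>p$, so $s+p<m$ for $s$ close to $m-R_l$. Multiply by $\delta_l^{-p}$ and apply (B2) and (B3). Letting $s$ approach $m-R_l$, we obtain the claim at $l-1$ for every exponent greater than $(m-R_l+p-q_l)^+=m-R_{l-1}$. ∎

The lower bound in (c) now follows. By (B1) and Lemma 3 with $i=0$,

$$
\mathbb E\,(\nu_\theta\otimes\nu_\theta)\{|\mathbf y-\mathbf y'|\le r\}\le Cr^{\sum_le_l}\ \mathbb E\Big[\chi_n\prod_l\delta_l^{-e_l}\Big]\le C'r^{\sum_le_l}.
$$

Thus, for almost every $\theta$, the law of $\mathbf y$ under $\nu_\theta$ has finite $t$-energy for all $t<\sum_l e_l$. Let each $e_l$ approach $\min(P_l,p)$.

### 4. Conditional laws

For (a), let $G=\xi_k$ and $0<t<\Delta_k$. For (b), let $G=u_j$, $k=j-1$ and $0<t<\min(q_j,\Gamma_j)$. If no such $t$ exists, there is nothing to prove. In both cases let $i$ be the last index in $[1,k]$ with $P_i\le p$, or zero if there is none, and define $J$ and $T$ as above. We claim that

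$$
\mathbb E\Big[\chi_{J-1}\,T\,|G-G'|^{-t}\prod_{i<h<J}\delta_h^{-p}\Big]<\infty.\tag{B4}
$$

In case (a), $\Delta_k>0$ implies $P_k>p$, so $i<k$. Choose $s>m-R_k$ with $s+p+t<P_k$. Lemma 4 at time $k$, followed by Lemma 3 with exponent $s+p+t$, gives (B4).

In case (b), the factors from time $j$ on are bounded in conditional expectation by $C\chi_{j-1}\zeta_j^{-s}\eta_j^{-t}$, with $s$ arbitrarily close to $m-(R_j-p)^+$. If $J=j$, this is the definition of $T$. If $J>j$, it follows from Lemma 4 at time $j$ and (B2). Since $t<\Gamma_j$, we can arrange that

$$s+t-q_j<(P_{j-1}-p)^+.$$

If $P_{j-1}\le p$, then $i=j-1$, and (B3) with $s'=0$ proves (B4). Otherwise apply (B3) with $s'<P_{j-1}-p$, and then Lemma 3 with exponent $s'+p$.

Now freeze the first $i$ variables and the inputs after time $J$. Let $\tilde\nu$ be the corresponding section of $\nu_\theta$. Put

$$W=(y_{i+1},\dots,y_{J-1},\xi_J),$$

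omitting $\xi_J$ if $J=n+1$. Then $W$ takes values in a manifold of dimension $e=p(J-1-i)+m\mathbf 1_{J\le n}$. Integrate out the independent maps $\Phi_{i+1},\dots,\Phi_{J-1}$ and, if present, $F_J$ by means of (B1). This shows that the expectation of

$$
I(r)=r^{-e}\iint_{|W-W'|\le r}|G-G'|^{-t}\,d\tilde\nu\,d\tilde\nu
$$

is bounded by a constant times (B4), uniformly in $r$. By the theorems of Fatou and Fubini, $\liminf I(r)<\infty$ along dyadic $r$, for almost every $\theta$ and almost all frozen values.

Let $\omega$ be the image of $\tilde\nu$ under $W$, and let $\pi_w$ be the conditional law of $G$ given $W=w$. Let $\pi_{w,r}$ be the $\omega$-average of these laws over $B(w,r)$. Then

$$
I(r)=\int\frac{\omega(B(w,r))}{r^e}\iint|g-g'|^{-t}\,d\pi_w(g)\,d\pi_{w,r}(g')\ d\omega(w).
$$

The differentiation theorem gives two facts for $\omega$-almost every $w$. Applied to countably many test functions, it shows that $\pi_{w,r}\to\pi_w$ weakly. Applied locally to the $e$-dimensional volume, it shows that $\liminf r^{-e}\omega(B(w,r))>0$. The kernel $|g-g'|^{-t}$ is nonnegative and lower semicontinuous. Fatou's lemma therefore implies that $\pi_w$ has finite $t$-energy for almost every $w$.

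The delay vector is a function of $W$ and the frozen variables. Hence the conditional law of $G$ given $\mathbf y$ under $\nu_\theta$ is an average of the measures $\pi_w$. Like them, it vanishes on all Borel sets of Hausdorff dimension less than $t$. Its lower local dimension is thus at least $t$ almost everywhere. Letting $t$ increase through a sequence proves the lower bounds in (a) and (b). Only countably many null sets of $\theta$ have been discarded, and none depends on the regular law. ∎
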